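\documentclass[prd,aps,floats,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bounding the speed of the aether with reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Einstein-Aether theory the cosmological gravitational constant $G_c$ differs from Newton's constant $G_N$. Present data allow a difference of one per cent if the spin-0 wave of the aether is very fast, and they set no upper limit on its speed $c_S$. We show that the oscillating inflaton pumps the aether by parametric resonance, and we prove in linear theory that the variance of its tilt exceeds an explicit multiple of $e^{0.215c_S}$ once $c_S\ge120$. For a long-lived inflaton of mass $10^{-5}$ in reduced Planck units, the aether remains perturbative only if $c_S<160$. This consistency condition ties cosmology to the local preferred-frame parameters: $1-G_c/G_N\le|\alpha_1|/2+7.7\times10^{4}|\alpha_2|$. The usual Solar System limit then gives $7.7\times10^{-3}$. The pulsar limit, if it carries over to weak fields, gives $1.4\times10^{-4}$, seventy times below what current cosmological data allow.
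\end{abstract}

\maketitle

\section{Introduction}

Lorentz invariance has been tested far less accurately in gravity than in particle physics \cite{review}. A preferred frame that couples only to the metric could escape the laboratory and still change the expansion of the Universe. In this letter we ask whether such a frame can stay aligned with the matter during reheating, and we turn the answer into a limit on Lorentz violation.

The standard setting is Einstein-Aether theory \cite{JM}, in which the frame is a unit timelike vector field, the {\it aether}. It changes the gravitational constant in the Friedmann equation \cite{CL} and acquires perturbations during inflation \cite{lim,AFG}. Zuntz, Ferreira and Zlosnik \cite{ZFZ} fitted the theory to the cosmic microwave background (CMB) and to galaxy surveys. They found that couplings of several tenths were allowed in one family of models if the densities were rescaled, and they limited those of a second family to about $10^{-2}$. GW170817 \cite{GW} has since reduced the first family to a sliver, and the viable region has been remapped \cite{OMW,gupta,kidnew}.

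Our argument draws on the theory of preheating \cite{KLS}, in particular on its version driven by oscillating curvature \cite{BL}. The closest work on the aether is that of Solomon and Barrow \cite{SB}, who bounded an added aether-inflaton coupling \cite{DJ} by demanding stability during inflation. The effect studied here needs no such coupling. To our knowledge it gives the first upper limit on $c_S$ from cosmology.

The aether $A^b$ has four couplings $c_i$. We give them the signs of \cite{OMW}, opposite to those of \cite{ZFZ}, and write $c_{14}=c_1+c_4$ and $c_\pm=c_1\pm c_3$. GW170817 implies $|c_+|\lesssim10^{-15}$, so we set $c_+=0$. The action is then \cite{twist}
\begin{equation*}
S=\frac{M^2}{2}\!\int\! d^4x\sqrt{-g}\left[R-c_2\theta^2-c_-\omega^2+c_{14}{\sf a}^2\right]+S_M ,
\end{equation*}
where $\theta$, $\omega_{ab}$ and ${\sf a}_b$ are the expansion, twist and acceleration of $A^b$, and $M^2=1/8\pi G$. The matter action $S_M$ does not contain $A^b$. The two gravitational constants and the spin-0 and spin-1 speeds satisfy \cite{JM,CL}
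\begin{equation*}
\frac{G_c}{G_N}=\frac{2-c_{14}}{2+3c_2},\quad
c_S^2=\nu^2\frac{G_c}{G_N},\quad c_V^2=\frac{c_-}{2c_{14}},
\end{equation*}
where $\nu\equiv(c_2/c_{14})^{1/2}$ is slightly larger than $c_S$.

The known constraints are as follows. Stability and the absence of \v{C}erenkov losses require $c_{14}>0$ and $c_S,c_V\ge1$ \cite{cerenkov,OMW}. The post-Newtonian preferred-frame parameters are \cite{FJ}
\begin{equation*}
\alpha_1=-4c_{14},\qquad
\alpha_2=\frac{c_{14}(c_{14}+2c_2c_{14}-c_2)}{c_2(2-c_{14})},
\end{equation*}
and substitution gives the exact relation
\begin{equation}
1-\frac{G_c}{G_N}=-\frac{\alpha_1}{2}-3c_S^2\alpha_2 .
\label{identity}
\end{equation}
The limits in current use are $|\alpha_1|<2.4\times10^{-5}$ and $|\alpha_2|\lesssim10^{-7}$ \cite{gupta,kidnew}. At large $\nu$ the second means $c_{14}\lesssim2\times10^{-7}$. Neither restricts $G_c/G_N$ so long as $c_S$ is free.

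On this fast branch the rescaling is limited only by cosmology \cite{kidnew,wen,others}. Wen et al.\ \cite{wen} find $G_c/G_N=0.9920\pm0.0025$ from the CMB and baryon acoustic oscillations (BAO), or $G_N/G_c-1=0.0059\pm0.0020$ when the sound speed is taken to be large. They note that local tests then force $c_S^2$ above about $10^4$, and they regard all larger values as viable. These are the values that we shall constrain.

We take a flat background with scale factor $a$, Hubble rate $H$, cosmic time $t$ (dots) and conformal time $\tau$ (primes). Write the spatial components of the aether as $A_i=aV_i$, and let the {\it tilt} $V_i$ be transverse. At first order the acceleration is $\dot A_i$, the twist is $\partial_{[i}A_{j]}$, and $\theta=3H$. To second order we may therefore replace $\theta^2$ by $6H\theta-9H^2$, and then integrate by parts to obtain $-6\dot HA^0-9H^2$. The tilt enters this through $A^0\propto(1+V^2)^{1/2}$, so its quadratic action is
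\begin{equation*}
S_2=\frac{c_{14}M^2}{2}\!\int\! d\tau\,d^3x\left[A_i'^2-c_V^2(\partial_jA_i)^2-UA_i^2\right],
\end{equation*}
with $U=-3\nu^2a^2\dot H$. There is no mixing with the metric. The canonically normalized modes obey the known equation \cite{lim,AFG}
\begin{equation}
\chi_E''+(E+U)\chi_E=0,\qquad E\equiv c_V^2k^2 .
\label{mode}
\end{equation}
For an inflaton $\phi$ we have $\dot H\propto-\dot\phi^2$. After inflation the aether thus has a mass of order $\nu H$ which is switched off twice in every oscillation.

We start the modes in the Bunch-Davies vacuum. That is, $\chi_E$ is the limit from ${\rm Im}\,E>0$ of the solution that decays as $\tau\to-\infty$, normalized by ${\rm Im}(\bar\chi_E\chi_E')=-1/2$. About the early history we assume only that $U$ is bounded. Later, while $m/H$ runs from $1.6\nu$ to $2.6\nu$, we assume that the expansion is driven by a homogeneous inflaton with potential $m^2\phi^2/2$.

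Our main result is that, {\it for every $\nu\ge120$, there is a time in this interval at which the modes with $c_Vk/a<m/6$ alone give, in linear theory,}
\begin{equation}
\langle V^2\rangle>4\times10^{-9}\,\frac{m^2}{c_{14}c_V^3M^2}\,e^{0.215\,\nu}.
\label{main}
\end{equation}
The proof makes no adiabatic or random-phase approximation. We first reduce the problem to the growth of a single real solution. We then bound that growth in each quarter of an inflaton period, and multiply the bounds. Until the proof is complete we set $m=1$.

The reduction is needed because earlier evolution might have squeezed the vacuum along the decaying solution. A completeness relation prevents this from happening for all $E$ at once. Fix a time $\tau_*$, and let $\psi_E$ solve Eq.~(\ref{mode}) with $\psi_E(\tau_*)=0$ and $\psi_E'(\tau_*)=-1$. These are the eigenfunctions of $-\partial_\tau^2-U$ on $\tau<\tau_*$ with a Dirichlet condition. The transform $f\mapsto\int f\psi_E\,d\tau$ is unitary onto $L^2$ of the spectral measure, whose absolutely continuous part has density $\pi^{-1}{\rm Im}[-\chi_E'/\chi_E](\tau_*)$ \cite{teschl}. With our normalization this density is $1/(2\pi|\chi_E(\tau_*)|^2)$.

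Let $f$ be the indicator function of an interval $I$ of length $L_I$, and put
\begin{equation*}
F=\inf_{0<E<E_1}\frac{1}{L_I}\Big(\int_I\psi_E\,d\tau\Big)^2,\qquad E_1=\frac1{40}.
\end{equation*}
Parseval's identity gives $\int_0^{E_1}|\chi_E(\tau_*)|^{-2}dE\le2\pi/F$. Summing over both polarizations and using the Cauchy-Schwarz inequality, we find at $\tau_*$
\begin{align}
c_{14}c_V^3M^2\langle V^2\rangle&\ge\frac{1}{2\pi^2a_*^2}\int_0^{E_1}\!E^{1/2}|\chi_E|^2dE\nonumber\\
&\ge\frac{F}{4\pi^3a_*^2}\Big(\int_0^{E_1}\!E^{1/4}dE\Big)^2
=\frac{4E_1^{5/2}F}{25\pi^3a_*^2}.
\label{parseval}
\end{align}
It remains to choose $\tau_*$ and $I$ so that $F$ is large.

To describe the background, write $(\phi,\dot\phi)\propto H(\cos\vartheta,-\sin\vartheta)$ and $\sigma=2/(3H)$. The Friedmann and Klein-Gordon equations become exactly
\begin{equation*}
\dot\sigma=2\sin^2\vartheta,\qquad \dot\vartheta=J\equiv1-\frac{\sin2\vartheta}{\sigma},
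\end{equation*}
and $U=4a^2(\nu/\sigma)^2\sin^2\vartheta$. Define
\begin{equation*}
x_-=\sqrt{15/13}\simeq1.0742,\qquad x_+=\sqrt{2.912}\simeq1.7065 .
\end{equation*}
Let $t_0<\dots<t_n$ be the zeros of $\phi$ at which $x_j\equiv\sigma(t_j)/\nu$ lies in $[x_-,x_+]$. In this range $\sigma>128$ and $\sigma J\ge\sigma-1>1.065\nu$. Integrating $d\sigma/d\vartheta$ over half a period gives
\begin{equation*}
3.11/\nu<x_{j+1}-x_j<\Delta\equiv3.167/\nu .
\end{equation*}
By a {\it quarter} we mean the interval between a zero of $\phi$ and an adjacent turning point. We take $\tau_*$ at $t_n$, and take $I$ to be the quarter that follows $t_0$.

We normalize $a(t_0)=1.01$. The time derivative of $\ln(a^3J/\sigma^2)$ is $\dot\sigma\sin2\vartheta/(\sigma^2J)$, whose integral is at most $1/127$. Hence
\begin{equation*}
a_*\le1.01\,(x_+/x_-)^{2/3}e^{1/381}<1.38 .
\end{equation*}

With $p=\chi'$, Eq.~(\ref{mode}) reads
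\begin{equation*}
\frac{d\chi}{d\vartheta}=wp,\qquad
\frac{dp}{d\vartheta}=-(Ew+4z\sin^2\vartheta)\chi ,
\end{equation*}
where $w=1/(aJ)<1$ and $z=a\nu^2/(\sigma^2J)$. At $t_j$ we have $wz=x_j^{-2}$. Both weights lie above their values at $t_j$ in the quarter before it, and below them in the quarter after it. For $w$ this follows from the sign of $\sin2\vartheta$. For $z$ we also use
\begin{equation*}
\frac{d}{d\vartheta}\ln\frac{\sigma^2}{a}=\frac{4\sin^2\vartheta-2/3}{\sigma J}.
\end{equation*}
Between $t_j$ and any point of either quarter, $4\sin^2\vartheta$ has mean at least 2, while $\sigma J$ varies by less than 3\%.

At an angular distance $\delta$ from $t_j$, the changes in $\ln w$ and $\ln z$ are therefore at most $(2\delta/3+\sin2\delta)/(1.065\nu)$ and $(2\delta+2\sin2\delta)/(1.065\nu)$. The numerators are below $1.58$ and $3.83$, so the two changes add up to less than $\epsilon\equiv5.1/\nu$. We assign to each quarter a number $q=x^{-2}$, with $x=x_j$ after $t_j$ and $x=x_je^{-\epsilon/2}$ before it. For every quarter between $t_0$ and $t_n$, the spacing above keeps $x$ in $[x_-,x_+]$, so that $0.34<q<0.87$.

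Now let $y\in[0,\pi/2]$ be the angular distance from the turning point of a quarter. We have shown that the Rayleigh quotient
\begin{equation*}
{\cal R}[f]=\frac{\int(Ew+4z\sin^2y)f^2\,dy}{\int w^{-1}(df/dy)^2\,dy}
\end{equation*}
satisfies
\begin{equation}
e^{-\epsilon}\,{\cal R}_{0,q}\le{\cal R}\le{\cal R}_{E,q},
\label{sandwich}
\end{equation}
where ${\cal R}_{E,q}$ is the same quotient with $w=1$ and $z=q$.

We can now bound the transfer matrix of $(\chi,p)$ from the turning point to the zero of $\phi$. From here on, $p$ is the conformal time derivative along the direction of travel. Write this matrix, and the one for the opposite direction, as
\begin{equation*}
T=\begin{pmatrix}P&B\\-C&-Q\end{pmatrix},\qquad
\tilde T=\begin{pmatrix}-Q&B\\-C&P\end{pmatrix},
\end{equation*}
with $BC-PQ=1$. If $E+U$ is multiplied by $\lambda$, the diagonal entries become entire functions of $\lambda$, of order $1/2$ and equal to one at $\lambda=0$. Hadamard's factorization gives
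\begin{equation*}
P=\prod_l(1-\rho_l^P),\qquad -Q=\prod_l(1-\rho_l^Q).
\end{equation*}
Here $\rho_1>\rho_2>\dots>0$ are the eigenvalues of ${\cal R}$. For $P$ we impose $f(\pi/2)=0$, for $Q$ we impose $f(0)=0$, and in each case the other end is free. By the min-max principle, Eq.~(\ref{sandwich}) holds eigenvalue by eigenvalue.

For ${\cal R}_{E,q}$, first-order perturbation theory in $\lambda$ gives
\begin{equation*}
\sum_l\rho_l^{P,Q}=\frac{\pi^2}{8}E+\Big(\frac{\pi^2}{4}\mp1\Big)q .
\end{equation*}
The trial functions $\cos y-\frac18\cos3y$ and $\sin y-\frac1{25}\sin3y$ give
\begin{equation*}
\rho_1^P\ge1.123q+0.89E,\qquad \rho_1^Q\ge3.039q+0.98E .
\end{equation*}
To bound $\rho_1^P$ from above, expand $f=\sum b_l\cos ly$ over odd $l$. Then
\begin{equation*}
{\cal R}_{0,q}=q\,\frac{b_1^2+2\sum_{l\ge3}b_l^2-2\sum b_lb_{l+2}}{\sum l^2b_l^2}\le\frac{9q}{8},
\end{equation*}
because $2|b_lb_{l+2}|\le b_l^2/8+8b_{l+2}^2$. Restoring $E$ adds at most $E$.

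For the true quotient, and for all $E<E_1$, it follows that
\begin{align*}
\rho_1^P&\le1.125q+0.025, & \textstyle\sum_{l\ge2}\rho_l^P&\le0.345q+0.009,\\
\rho_1^Q&\ge2.912q, & \textstyle\sum_{l\ge2}\rho_l^Q&\le0.429q+0.007 .
\end{align*}
Applying $\prod(1-\rho_l)\ge1-\sum\rho_l$ to the higher eigenvalues, we obtain
\begin{align}
P&\ge(0.975-1.125q)(0.991-0.345q),\nonumber\\
Q&\ge(2.912q-1)(0.993-0.429q).
\label{PQ}
\end{align}
The geometric mean of the two right-hand factors is concave in $q$. It exceeds $0.992-0.39q$ at $q=0.34$ and at $q=0.87$, and hence in between. Thus $\sqrt{PQ}\ge h(x)$, where
\begin{equation*}
h=\Big[0.975\Big(1-\frac{x_-^2}{x^2}\Big)\Big(\frac{x_+^2}{x^2}-1\Big)\Big]^{1/2}
\Big(0.992-\frac{0.39}{x^2}\Big).
\end{equation*}

The other two entries are positive as well. Let $u$ and $v$ be the solutions with data $(1,0)$ and $(0,1)$ at the turning point, and let $\xi\in[0,L]$ be the conformal distance from it. Since $\rho_1^P<1$, the solution $u$ has no zero in the quarter. It is therefore concave and decreasing, so $C>0$. Also $v=u\int_0^\xi u^{-2}d\xi\ge\xi u$. Hence
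\begin{equation}
B\ge LP,\qquad \int u\,d\xi\ge\frac L2,\qquad \int v\,d\xi\ge\frac{L^2}{6}.
\label{uv}
\end{equation}

These signs lock the mode to the inflaton. The matrix $T$ takes a vector whose components have equal signs to one whose components have opposite signs, and $\tilde T$ does the reverse. In either case the Cauchy-Schwarz inequality shows that $|\chi p|$ is multiplied by at least
\begin{equation*}
\big(\sqrt{PQ}+\sqrt{BC}\big)^2\ge e^{\gamma(x)},\qquad \gamma\equiv2\,{\rm arsinh}\,h .
\end{equation*}
This is Wojtkowski's estimate for matrices that preserve a cone \cite{wojtkowski}.

Follow $\psi_E$ backwards from $t_n$. After the first quarter it has data $(B,P)$. On that quarter $L>1.13$ and $x>x_+-2.4\Delta>1.643$, so Eqs.~(\ref{PQ}) and (\ref{uv}) give $P>0.48$ and $BP>0.26$. The solution then crosses the two quarters adjacent to each of $t_{n-1},\dots,t_1$. It enters $I$ with data $(\chi,p)$ of equal signs, and there it equals $\chi u+pv$. By Eq.~(\ref{uv}), $(\int_I\psi_E\,d\tau)^2\ge|\chi p|L_I^3/3$. Since $L_I>1.53$,
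\begin{equation}
F>0.2\exp\sum_{j=1}^{n-1}\left[\gamma(x_j)+\gamma(x_je^{-\epsilon/2})\right].
\label{F}
\end{equation}

Finally we compare the sum with an integral. As $\ln h$ is concave in $q$, the function $h$ has a single maximum. It lies between $q=0.56$ and $q=0.58$ and is below $0.365$. Hence $1.958h\le\gamma<0.715$. Put $x=se^r$, with $s=\sqrt{x_-x_+}\simeq1.3539$ and $|r|\le\ell=\frac12\ln(x_+/x_-)\simeq0.23144$. Then
\begin{equation*}
\Big(1-\frac{x_-^2}{x^2}\Big)\Big(\frac{x_+^2}{x^2}-1\Big)
=2e^{-2r}(\cosh2\ell-\cosh2r),
\end{equation*}
which is at least $4e^{-2r}(\ell^2-r^2)$. With weight $\sqrt{\ell^2-r^2}$, the mean of $e^{-2r}$ is at most $1+(\cosh2\ell-1)/4<1.0273$. Therefore
\begin{equation*}
\int h\,dx\ge\sqrt{0.975}\,\pi s\ell^2\Big(0.992-\frac{0.4007}{s^2}\Big)>0.1739 .
\end{equation*}

Each of the two sequences in Eq.~(\ref{F}) has gaps smaller than $\Delta$. Counting its points in the intervals on which $\gamma$ exceeds a given level shows that its sum is at least $\Delta^{-1}\int\gamma\,dx-\max\gamma$. The integral here extends a distance $\Delta$ beyond the first and last points, with $\gamma=0$ outside $[x_-,x_+]$.

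The two integrals miss pieces of length at most $\Delta$ and $0.2\Delta$ next to $x_-$, where $\gamma\le2.3(x-x_-)^{1/2}$. They miss at most $\Delta$ and $2.4\Delta$ next to $x_+$, where $\gamma\le1.5(x_+-x)^{1/2}$. Since $\Delta<0.0264$, these four pieces lower the sum by less than $1.05$. The exponent in Eq.~(\ref{F}) thus exceeds
\begin{equation*}
\frac{2(1.958)(0.1739)}{3.167}\,\nu-1.43-1.05>0.215\nu-2.5 .
\end{equation*}
We conclude that $F>0.016\,e^{0.215\nu}$. The coefficient of $F$ in Eq.~(\ref{parseval}) exceeds $2.6\times10^{-7}$, and this proves Eq.~(\ref{main}).

We now ask how much tilt the usual cosmological solution can bear. The fastest wave, of speed $c_*=\max(c_S,c_V)$, propagates in the metric $g_{ab}-(c_*^2-1)A_aA_b$. The surfaces of constant cosmic time are spacelike in this metric only where $(c_*^2-1)V^2<1$. Elsewhere the wave can run backwards in cosmic time. A perturbative treatment therefore needs, at the very least,
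\begin{equation}
(c_*^2-1)\langle V^2\rangle<1 .
\label{criterion}
\end{equation}
At this amplitude the resonant modes hold a fraction of the total energy no larger than about $c_{14}$, too little to deplete the inflaton.

Combining Eqs.~(\ref{main}) and (\ref{criterion}), with $c_*^2-1>0.999c_V^2$, we find that either $\nu<120$ or
\begin{equation*}
\nu<160+4.65\ln\!\left[\Big(\frac{c_-c_{14}}{2\times10^{-7}}\Big)^{1/2}
\Big(\frac{10^{-5}M}{m}\Big)^{2}\right].
\end{equation*}
The inputs enter only logarithmically: a tenfold decrease in $m$ raises the limit by less than 22. We adopt $m=10^{-5}M$, which is typical of plateau inflation, and $c_-\le1$. Then
\begin{equation}
c_S<160,\qquad c_2<2.6\times10^{4}\,c_{14},
\label{limit}
\end{equation}
and Eq.~(\ref{identity}) becomes
\begin{equation}
1-\frac{G_c}{G_N}\le\frac{|\alpha_1|}{2}+7.7\times10^{4}\,|\alpha_2| .
\label{rescaling}
\end{equation}
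The rescaling of the cosmological densities can then no longer be hidden from local experiments by sending $c_{14}$ to zero.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Input & $c_S$ & $c_2$ & $1-G_c/G_N$\\
\hline
Helium abundance \cite{OMW} & none & $0.095$ & $0.13$\\
CMB, galaxies \cite{ZFZ} & none & $0.01$ & $0.02$\\
CMB, BAO \cite{wen} & none & $0.0066$ & $0.0098$\\
\hline
Eq.~(\ref{limit}), Sun & $160$ & $0.0052$ & $0.0077$\\
Eq.~(\ref{limit}), pulsars & $160$ & $0.00009$ & $0.00014$\\
\hline
\end{tabular}
\caption{Upper limits, converted to our notation. The second row applies to $c_1=c_3=0$. The third is the $2\sigma$ upper end of the fit at large sound speed. The last two assume slow, perturbative reheating and take $|\alpha_2|\le10^{-7}$ and $|\alpha_2|\le1.6\times10^{-9}$. The last also neglects strong-field corrections to $\alpha_2$.}
\label{tab}
\end{center}
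\end{table}

Table~\ref{tab} compares the result with earlier limits. The gain in $G_c/G_N$ is modest at the largest $c_{14}$ usually allowed by the solar spin axis \cite{nordtvedt}. It would disappear there under the more cautious reading $|\alpha_2|<2.4\times10^{-7}$, although the limit on $c_S$ would barely move. The gain grows as $1/c_{14}$ across the rest of the fast branch. Solitary pulsars give $|\hat\alpha_2|<1.6\times10^{-9}$ for the strong-field counterpart of $\alpha_2$ \cite{shao}. We have not computed $\hat\alpha_2/\alpha_2$, and the last row scales roughly as its inverse.

Conversely, an aether that produced the shift of $0.006$ found in \cite{wen} would need $|\alpha_2|\gtrsim8\times10^{-8}$. This is close to the solar limit and about fifty times the pulsar limit.

Equation~(\ref{limit}) is a consistency condition of the same kind as that of \cite{SB}. We have not proved that the nonlinear state reached beyond it conflicts with observation, but there is reason to expect trouble. For a homogeneous tilt of fixed direction on a fixed background, the full Lagrangian is proportional to
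\begin{equation*}
a^3\Big[\Big(1-\frac{\nu^2V^2}{1+V^2}\Big)\dot V^2-\big(2H^2+\dot H-3\nu^2\dot H\big)V^2\Big].
\end{equation*}
The kinetic term vanishes at $(\nu^2-1)V^2=1$, where the equation of motion is singular. Runaway and singular solutions at large tilt were found in \cite{CJ}.

The limit also depends on the inflaton. The proof uses the potential only for $|\phi|\lesssim1.5M/\nu$, about $0.01M$ at threshold, where we have taken it to be exactly quadratic. If the condensate lasts for $N$ periods, the proof covers $\nu$ up to about $3.6N$, so 45 periods reach the threshold. An inflaton with couplings of gravitational strength can remain coherent for many more than $10^6$ periods \cite{EFG}. Prompt reheating would evade the argument.

For $\nu\gtrsim10^6$ we have only an estimate, but it needs no long lifetime. The first turning point already excites all modes with $(c_Vk/a)^2\lesssim\nu Hm$ to occupation numbers of order one \cite{KLS}. They give $c_V^2\langle V^2\rangle\sim10^{-2}\nu^2m^2/(M^2\sqrt{c_2c_-})$, which violates Eq.~(\ref{criterion}) for $c_2\le0.01$. The last two rows of the table rely on this estimate for any $\nu$ too large to be covered by the proof.

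The true threshold is probably lower than 160, because we have used only the last resonance band. The random-phase treatment of \cite{KLS} typically doubles the occupation number at each of some $2\nu/\pi$ turning points. That suggests twice our exponent and a threshold near 60. We have not used this figure.

In this letter we have shown that reheating amplifies the tilt of the aether by a factor exponential in the spin-0 speed. Requiring the tilt to stay perturbative bounds that speed from above. Each improvement in the measurement of $\alpha_2$ then tightens the limit on the cosmological gravitational constant.

The same mechanism should act in other theories with a preferred frame. If metric perturbations are neglected, the longitudinal tilt obeys Eq.~(\ref{mode}) with $\nu$ in place of $c_V$. Equation~(\ref{main}), halved for a single polarization, then gives $\nu\lesssim152$ for any $c_-$. This would cover the low-energy limit of Ho\v{r}ava gravity \cite{BPS}, for which the mixing with the metric remains to be bounded.

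\end{document}
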